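\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\sgn}{sgn}

\title[The Sixth Moment of Hecke $L$-functions]{A Nearly Sharp Lower Bound for the Sixth Moment of Hecke $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keating and Snaith, and Conrey, Farmer, Keating, Rubinstein and Snaith, have predicted asymptotics for the moments of central values of modular $L$-functions. We prove unconditionally that the sixth moment, for level one and on average over the weight, is asymptotically at least $16363/16384$ of its predicted value.

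The proof uses an amplifier almost as long as the family is large. Its coefficients come from a Vandermonde differential operator, so that Cauchy's determinant reduces its mean square to an $L^2$ norm. We also need an asymptotic formula for the cubic moment with long twists. A fourth moment estimate for exceptional Maass forms makes this formula independent of Selberg's eigenvalue conjecture.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{History}
Let $H_k$ be the basis of normalized Hecke eigenforms among the cusp forms of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$. For $f\in H_k$, write $L(s,f)=\sum\lambda_f(n)n^{-s}$, with central point $\frac12$, and
$\omega_f=2\pi^2/((k-1)L(1,\mathrm{sym}^2f))$. The root number is $i^k$, so $L(\frac12,f)=0$ unless $4\mid k$. Fix a smooth function $h\ge0$ supported in $[1,2]$, with $\int h=1$, and put
\[
I_j(K):=\frac4K\sum_{4\mid k}h\Bigl(\frac{k-1}K\Bigr)\sum_{f\in H_k}\omega_fL(\half,f)^j .
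\]
This family has even orthogonal symmetry, and the moment conjecture for it reads as follows.

\begin{conj}[see \cite{KS,CFKRS}]\label{conj}
For every positive integer $j$,
\[
I_j(K)\sim a_jg_j(\log K)^{j(j-1)/2},
\]
where $g_j:=2^j/\prod_{i=1}^{j-1}(2i-1)!!$ and
\[
a_j:=\prod_p\Bigl(1-\frac1p\Bigr)^{j(j-1)/2}\frac2\pi\int_0^\pi\Bigl|1-\frac{e^{i\vartheta}}{\sqrt p}\Bigr|^{-2j}\sin^2\vartheta\,d\vartheta .
\]
\end{conj}
In particular $g_6=64/4465125$.

The first three moments are known even for a single weight \cite{BF,Fr}. In 2000, Kowalski, Michel and VanderKam \cite{KMV} evaluated the fourth moment in the level aspect. Upper bounds for the fifth moment are due to K\i ral and Young \cite{KY} and Blomer and Khan \cite{BK1} in the level aspect, and to Khan \cite{Kh} for the present family. Khan's bound has the expected exponent under Selberg's eigenvalue conjecture. To our knowledge, even $I_6(K)\ll K^\eps$ is open.

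In 2006, Rudnick and Soundararajan \cite{RS} proved lower bounds of the conjectured order for all even $j$. They compare the $L$-function with a short Dirichlet polynomial, and do not aim at the conjectured constant.

The constant has been studied closely for the sixth moment of the Riemann zeta function, where it should be $42$. Conrey and Ghosh \cite{CG} obtained the lower bound $10.13$, and Soundararajan \cite{So} obtained $20.26$. In 2026, Durkan and Page \cite{DP} reached $34.4$, and Wang \cite{Wa} reached $41.80$. Wang's argument rests on a projection inequality for cubic products, and is the closest in spirit to ours.

\subsection{Motivation}
We know of no comparable result for $I_6(K)$. The natural approach is to apply the Cauchy--Schwarz inequality to $L(\frac12,f)^3$ and a Dirichlet polynomial $F(f)$. To lose little, one has to meet two difficulties.

The first is the choice of $F$. Its mean square is governed by fifteen zeta factors, hence by a $15$-fold integral, which is hard to optimize directly. The mean square must also be taken over the forms of root number $+1$ alone.

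The second is the length of $F$. The usual transformation of the cubic moment leaves no dual sum for twists below $K^{1-\eps}$, but we want twists up to $K^{2-\eps}$. The dual sum then leads to Maass forms of level up to $K$, whose exceptional eigenvalues could cost a power of $K$.

\subsection{Statement of the main results}
\begin{thm}\label{thm.main}
Unconditionally,
\[
\liminf_{K\to\infty}\frac{I_6(K)}{a_6g_6(\log K)^{15}}\ \ge\ 1-\frac{21}{16384}=0.99871\ldots
\]
\end{thm}
This does not settle Conjecture~\ref{conj} for $j=6$. We prove no upper bound, and the lower bound falls short by the fraction $21/16384$.

The analytic input is an asymptotic formula for the twisted cubic moment. Put $\LL:=\log K$. For a function $w$ and a quantity $X(f)$, write
\[
\langle X\rangle_w:=\frac2K\sum_{k\text{ even}}w\Bigl(\frac{k-1}K\Bigr)\sum_{f\in H_k}\omega_fX(f),\qquad \langle X\rangle:=\langle X\rangle_h .
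\]
This average includes both root numbers, and $I_6(K)=2\langle L(\frac12,f)^6\rangle$. For $\alpha\in\mathbb C^3$ let $L_\alpha:=\prod_{j=1}^3L(\frac12+\alpha_j,f)$. The recipe of \cite{CFKRS} predicts that $\langle L_\alpha\lambda_f(\ell)\rangle$ is close to
\begin{equation}\label{eq.M}
\mathcal M_\alpha(\ell):=\sum_{\substack{\sigma\in\{\pm1\}^3\\ \sigma_1\sigma_2\sigma_3=1}}Z_\ell(\sigma_1\alpha_1,\sigma_2\alpha_2,\sigma_3\alpha_3)\int h(\xi)\Bigl(\frac{K\xi}{4\pi}\Bigr)^{\sum_j(\sigma_j-1)\alpha_j}d\xi ,
\end{equation}
with $Z_\ell$ the Euler product of Equation~\eqref{eq.Zl}.

\begin{thm}\label{thm.cubic}
Fix $0<\eta<\frac1{10}$. Let $|\alpha_j|=j/\LL$ for $j=1,2,3$, and $\frac12\le D\le K$. For each $r$, let $\psi_r$ be smooth and supported in $[1,2]$, with each derivative bounded uniformly in $r$ and $K$. Then
\[
\sum_{r\le K^{1-\eta}}\Bigl|\sum_n\frac{\psi_r(n/D)}{\sqrt{rn}}\bigl(\langle L_\alpha\lambda_f(rn)\rangle-\mathcal M_\alpha(rn)\bigr)\Bigr|\ll K^{-\eta/10}.
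\]
\end{thm}

The Kim--Sarnak bound \cite{Kim} alone would give the range $r\le K^{25/32-\eta}$. The full range comes from Proposition~\ref{prop.exc}.

\subsection{Structure of the paper}
Section~\ref{sec.tools} collects background material. Section~\ref{sec.amp} introduces the amplifier and computes its mean square. In Section~\ref{sec.main} we deduce Theorem~\ref{thm.main} from Theorem~\ref{thm.cubic}. Section~\ref{sec.expand} transforms the twisted cubic moment, Section~\ref{sec.spec} treats the resulting sums of Kloosterman sums, and Section~\ref{sec.proof} completes the proof of Theorem~\ref{thm.cubic}. The numerical constant is computed in Section~\ref{sec.const}.

We write $e(x)=e^{2\pi ix}$, and $\eps>0$ is arbitrarily small and may change from line to line. A \emph{dyadic partition} is a smooth partition of unity whose pieces are supported in intervals $[N,2N]$. We write $\|w\|$ for the $C^J$ norm of $w$, with $J$ sufficiently large in terms of the fixed parameters.

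\section{Some Background}\label{sec.tools}
\subsection{Background on Hecke eigenvalues}
For $\nn=(n_1,\dots,n_j)$, put $|\nn|=\prod n_i$ and $\lambda_f(\nn)=\prod\lambda_f(n_i)$. The Hecke relations give
\[
\lambda_f(\nn)=\sum_{d^2\mid\, |\nn|}\mu_d(\nn)\lambda_f(|\nn|/d^2),
\]
with integers $\mu_d(\nn)\ge0$ that are symmetric in the $n_i$ and independent of $f$. Let $\delta(\nn)$ be the coefficient of $\lambda_f(1)$, and set
\[
S(\nn;c):=\sum_{d\mid c}\mu_d(\nn)\,d\,S(|\nn|/d^2,1;c/d)\ll c|\nn|^\eps .
\]
Petersson's formula becomes
\begin{equation}\label{eq.pet}
\sum_{f\in H_k}\omega_f\lambda_f(\nn)=\delta(\nn)+2\pi i^k\sum_{c\ge1}\frac{S(\nn;c)}cJ_{k-1}\Bigl(\frac{4\pi\sqrt{|\nn|}}c\Bigr).
\end{equation}
By construction $S(\nn;c)$ is symmetric in the $n_i$, and
\begin{equation}\label{eq.rec}
S(\dots,m,n;c)=\sum_{d\mid(m,n,c)}d\,S(\dots,mn/d^2;c/d).
\end{equation}
For two variables it is the usual Kloosterman sum, by Selberg's identity. For three variables,
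\begin{equation}\label{eq.three}
S(n_1,n_2,n_3;c)=\frac1c\sum_{x_1,x_2,x_3\bmod c}e\Bigl(\frac{n_1x_1+n_2x_2+n_3x_3-x_1x_2x_3}c\Bigr).
\end{equation}
Indeed, the sum over $x_3$ imposes $x_1x_2\equiv n_3$. The terms with $(x_2,c)=d$ then give $d\,S(n_1n_3/d^2,n_2;c/d)$ if $d\mid(n_1,n_3)$, and $0$ otherwise.

\subsection{Background on averages over the weight}
The next lemma is a variant of a standard one \cite[Section 8]{ILS}.

\begin{lemma}\label{lem.avg}
Fix $0<\eta<1$, and let $w$ be smooth and supported in $[1,2]$.
\begin{enumerate}
\item If $|\nn|\le K^{4-\eta}$, then $\langle\lambda_f(\nn)\rangle_w=\delta(\nn)\int w+O(\|w\|K^{-100})$.
\item If $|\nn|\le K^{6-\eta}$, then
\[
\langle i^k\lambda_f(\nn)\rangle_w=\frac{2\pi}K\sum_c\frac{S(\nn;c)}c\,w^\sharp\Bigl(\frac{4\pi\sqrt{|\nn|}}{cK}\Bigr)+O(\|w\|K^{-100}).
\]
\end{enumerate}
Here $w^\sharp=w+K^{-2}\mathcal Pw$, for a differential operator $\mathcal P$ whose order and polynomial coefficients are bounded in terms of $\eta$.
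\end{lemma}
\begin{proof}
Use \eqref{eq.pet}. Poisson summation in $k$ handles the term $\delta(\nn)$, and the power series of $J_{k-1}$ disposes of $c>K^3$. Write $w(\xi)=\int\hat w(v)e(v\xi)\,dv$. The identity $\sum_nJ_n(x)e^{in\vartheta}=e^{ix\sin\vartheta}$ gives
\begin{align*}
2\sum_{k\text{ even}}i^kw\Bigl(\frac{k-1}K\Bigr)J_{k-1}(x)&=-2\int\hat w(v)\sin\Bigl(x\cos\frac{2\pi v}K\Bigr)dv,\\
2\sum_{k\text{ even}}w\Bigl(\frac{k-1}K\Bigr)J_{k-1}(x)&=\sum_\pm\pm\int\hat w(v)\exp\Bigl(\pm ix\sin\frac{2\pi v}K\Bigr)dv .
\end{align*}
Only $|v|\le K^{\eta/8}$ matters. In case (1) we have $x\ll K^{2-\eta/2}$, so Taylor's theorem replaces the sine in the first line by a polynomial in $v$, to any power accuracy. All moments of $\hat w$ vanish, since $w=0$ near $0$.

In case (2) we have $x\ll K^{3-\eta/2}$. In the second line, factor out $e(\pm vx/K)$ and expand the rest in the same way. This gives $w^\sharp(x/K)-w^\sharp(-x/K)$, and the last term is zero.
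\end{proof}

We write the functional equation as
\begin{equation}\label{eq.fe}
L(\half+z,f)=i^kX_k(z)L(\half-z,f),\qquad X_k(z):=(2\pi)^{2z}\frac{\Gamma(k/2-z)}{\Gamma(k/2+z)}.
\end{equation}

\subsection{Background on Euler products}
Let $\hh_\nu$, $\ee_\nu$ and $\mathfrak s_\mu$ be the complete, elementary and Schur symmetric polynomials. The function $\delta$ is multiplicative, and on powers of $p$ it is an integral against the Sato--Tate measure. With $t_i=p^{-1/2-z_i}$, the Euler factor of $\sum\delta(\nn)\prod n_i^{-1/2-z_i}$ is therefore
\[
\frac2\pi\int_0^\pi\prod_i(1-2t_i\cos\vartheta+t_i^2)^{-1}\sin^2\vartheta\,d\vartheta=1+\ee_2(t)+O(\max|t_i|^3).
\]
In six variables this shows that
\begin{equation}\label{eq.Z}
Z(z):=\sum_{\nn}\frac{\delta(\nn)}{\prod n_i^{1/2+z_i}}=\mathcal A(z)\prod_{1\le i<j\le6}\zeta(1+z_i+z_j),
\end{equation}
where $\mathcal A$ is holomorphic and bounded for $\Re z_i\ge-\frac1{10}$, and $\mathcal A(0)=a_6$.

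In three variables, with a twist, we have
\begin{equation}\label{eq.Zl}
Z_\ell(z):=\sum_{\nn}\frac{\delta(\nn,\ell)}{\prod n_i^{1/2+z_i}}
=\prod_{i<j}\zeta(1+z_i+z_j)\prod_{p^\nu\|\ell}(\hh_\nu-\ee_3\hh_{\nu-1})(t_1,t_2,t_3).
\end{equation}
Indeed, by Cauchy's identity the Euler factor is $\sum_m\mathfrak s_{(m+\nu,m)}(t)$. Pieri's rule gives $\mathfrak s_{(m+\nu,m)}=\hh_\nu\mathfrak s_{(m,m)}-\ee_3\hh_{\nu-1}\mathfrak s_{(m-1,m-1)}$, and $\sum_m\mathfrak s_{(m,m)}=\prod_{i<j}(1-t_it_j)^{-1}$. Terms with a negative index are zero.

\subsection{Background on spectral theory}\label{sec.kuz}
Let $\ff$ denote a holomorphic or Maass newform with trivial character, and $t_\ff$ its weight or spectral parameter. Let $\mathcal E(q)$ be the set of exceptional newforms of level $q$. For these, $t_\ff=i\theta_\ff$ with $0<\theta_\ff\le\frac14$, and $\#\mathcal E(q)\ll q^{1+\eps}$. For all other forms put $\theta_\ff=0$. We always have $|\lambda_\ff(n)|\le\tau(n)n^{1/4}$.

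We use the Kuznetsov formula in the form of \cite[Section 2]{BK2}. For $H\in C_c^\infty(0,\infty)$, it expresses
\[
\sum_{q\mid c}\frac{S(m,\pm n;c)}cH\Bigl(\frac{\sqrt{mn}}c\Bigr)
\]
as a sum of terms $\rho(m)\overline{\rho(\pm n)}\widetilde H^\pm(t)$ over cusp forms, plus the corresponding integrals over Eisenstein series. We need the following facts. The first two follow from the explicit coefficients given there, with the bounds of \cite{HL,Iw} for adjoint $L$-functions at $1$ and the classical ones for Dirichlet $L$-functions.

\begin{enumerate}
\item[(K1)] Each newform $\ff$ of level dividing $q$ contributes at most $\tau(q)$ cusp forms. For each of them $\rho(-n)/\rho(n)$ is a constant in $\{0,\pm1\}$, and
\[
\rho(n)=\sum_{d\mid(n,q)}\gamma_d\,d^{1/2}\lambda_\ff(n/d),\qquad\gamma_d\ll q^{-1/2+\eps}(1+|t_\ff|)^\eps .
\]
If $\ff\in\mathcal E(q)$, then $\rho=\gamma_1\lambda_\ff$ with $|\gamma_1|^2\gg q^{-1-\eps}$.

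\item[(K2)] Let $\kappa(q)^2$ be the largest square dividing $q$. There are at most $\tau(q)\kappa(q)$ Eisenstein series, and their coefficients satisfy
\[
\rho(n,t)\ll(q|n|(1+|t|))^\eps(n,q)^{1/2}q^{-1/2}.
\]
Note that $\sum_{q\le Q}\kappa(q)/q\ll Q^\eps$.

\item[(K3)] Let $H(x)=H_0(Yx)$, with $Y\ge1$ and $H_0$ supported in a fixed compact subset of $(0,\infty)$. Then
$\widetilde H^\pm(t)\ll_A\|H_0\|\,Y^{2|\Im t|+\eps}(1+|t|)^{-A}$.
If $H_0\ge0$ is fixed and nonzero and $Y$ is large, then, uniformly for $0<\theta\le\frac14$,
\[
\widetilde H^+(i\theta)=\frac\pi{\sin\pi\theta}\int(J_{-2\theta}-J_{2\theta})(4\pi x)H(x)\frac{dx}x\gg Y^{2\theta}.
\]
These bounds follow from the power series of the Bessel kernels and integration by parts.

\item[(K4)] Put $\NN_B(\ff):=\int_{\mathbb R}|L(\frac12+it,\ff)|^4(1+|t|)^{-B}dt$. There is an absolute constant $B_0\ge10$ such that
\[
\sum_{\ff\text{ of level }q}\NN_{B_0}(\ff)(1+|t_\ff|)^{-B_0}\ll q^{1+\eps}.
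\]
This is the standard consequence of the approximate functional equation and the spectral large sieve \cite[Theorem 2]{DI}.
\end{enumerate}
We always take $B\ge B_0$. The function $s^{-B/4}L(s,\ff)$ lies in the Hardy space $H^4$ of the half-plane $\Re s>\frac12$. Hence the integral defining $\NN_B(\ff)$, taken on any line $\frac12\le\Re s\le1$, is $\ll_B\NN_B(\ff)$.

\section{Cauchy's Determinant and the Amplifier}\label{sec.amp}
For $\Phi\in C_c^\infty((0,\infty)^j)$, put
\[
F[\Phi]:=\sum_{\nn}\frac{\lambda_f(\nn)}{\sqrt{|\nn|}}\,\Phi\Bigl(\frac{\log n_1}\LL,\dots,\frac{\log n_j}\LL\Bigr).
\]
Laplace inversion gives $\Phi(x)=\int\widehat\Phi(u)e^{-u\cdot x}du$ on any product of vertical lines, where $\widehat\Phi$ is entire and decays rapidly on such lines.

For a triple $u$, let $\Delta(u):=\prod_{i<j}(u_j-u_i)$ and $u^2:=(u_1^2,u_2^2,u_3^2)$. Define
\[
\DD:=\Delta(\partial_1^2,\partial_2^2,\partial_3^2),\qquad
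\Omega:=\{x:\ 1>x_1>x_2>x_3>0,\ x_2+x_3<1\}.
\]
Our amplifier is $F_\phi:=F[\DD\phi]$, for a fixed real $\phi\in C_c^\infty(\Omega)$. We fix $0<\eta<\frac1{10}$ such that $x_1\le1-\eta$ and $x_2+x_3\le1-\eta$ on the support of $\phi$.

The operator $\DD$ multiplies $\widehat\phi(u)$ by $\Delta(u^2)$. For two triples $u,v$, let $\Pi(u,v)$ be the product of the fifteen pairwise sums of their six entries. Cauchy's determinant formula says that
\begin{equation}\label{eq.cauchy}
\frac{\Delta(u^2)\Delta(v^2)}{\Pi(u,v)}=\frac{\Delta(u)\Delta(v)}{\prod_{i,j}(u_i+v_j)}=\det\Bigl(\frac1{u_i+v_j}\Bigr)
=\int_{\mathbb R_+^3}e^{-u\cdot x}\det(e^{-v_ix_j})\,dx,
\end{equation}
the last equality holding when all $\Re(u_i+v_j)>0$.

For functions of $(x,x')\in\mathbb R^3\times\mathbb R^3$, let $\DD'$ be the copy of $\DD$ acting on $x'$.

\begin{lemma}\label{lem.diag}
For $\Phi\in C_c^\infty((0,\infty)^6)$, as $K\to\infty$,
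\[
\frac1{\LL^{15}}\sum_{\nn}\frac{\delta(\nn)}{\sqrt{|\nn|}}(\DD\DD'\Phi)\Bigl(\frac{\log\nn}\LL\Bigr)\longrightarrow a_6\sum_{\nu\in S_3}\sgn(\nu)\int\Phi(x,x_{\nu(1)},x_{\nu(2)},x_{\nu(3)})\,dx .
\]
The same holds, uniformly, if $\Phi$ is translated by $O(1/\LL)$ on the left.
\end{lemma}
\begin{proof}
The left side is
\[
\int\widehat\Phi(u,v)\Delta(u^2)\Delta(v^2)\,\LL^{-15}Z(u/\LL,v/\LL)\,du\,dv,
\]
on the lines of real part $1$. By \eqref{eq.Z}, the factor $\LL^{-15}Z$ is bounded there, and tends pointwise to $a_6/\Pi(u,v)$. A translation inserts a bounded factor that tends to $1$. Apply dominated convergence and \eqref{eq.cauchy}.
\end{proof}

\begin{prop}\label{prop.norm}
We have $\langle F_\phi^2\rangle=(a_6\int\phi^2+o(1))\LL^{15}$ and $\langle i^kF_\phi^2\rangle=o(\LL^{15})$.
\end{prop}
\begin{proof}
The polynomial $F_\phi^2=F[\DD\DD'(\phi\otimes\phi)]$ involves only $|\nn|\le K^{4-4\eta}$. The first claim follows from Lemmas~\ref{lem.avg}(1) and~\ref{lem.diag}. Only the identity permutation contributes, because the coordinates are ordered on $\Omega$.

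For the second claim, we remove the root number by dualizing the longest variable. Choose a smooth $\chi$ with $\chi(t)+\chi(-t)=1$ and $\chi(t)=0$ for $t\le-\eta$. By symmetry,
\[
F_\phi^2=2F[\DD\DD'\Phi],\qquad\Phi(x,x'):=\phi(x)\phi(x')\chi(x_1-x_1').
\]
Put $\xi=(k-1)/K$ and $x^*=2+2\log(\xi/4\pi)/\LL$. For real $t$, Taylor's theorem applied to $\log\Gamma$ gives
\[
X_k(it)=K^{-itx^*}+O\bigl((|t|+|t|^3)K^{-2}\bigr).
\]
For $\psi\in C_c^\infty(0,1)$, write $F[\psi]=\int\widehat\psi(u)L(\frac12+u/\LL,f)\,du$ on the line $\Re u=0$. By \eqref{eq.fe} and the convexity bound,
\[
i^kF[\psi]=F[\psi(x^*-\cdot)]+O(\|\psi\|K^{-3/2+\eps}).
\]
Apply this to the sum over $n_1$. The other five variables have product at most $K^{3-3\eta}$, so by Deligne's bound the total error is $o(1)$. Since $\DD$ is even in $\partial_1$, we obtain
\[
i^kF_\phi^2=2F[\DD\DD'\Phi^*]+o(1),\qquad\Phi^*(x,x'):=\Phi(x^*-x_1,x_2,x_3,x').
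\]

On the support of $\Phi^*$ the six coordinates have sum at most $x^*+\eta+2(1-\eta)=4-\eta+o(1)$. For fixed $\nn$, the dependence on $\xi$ is smooth with bounded derivatives. So Lemma~\ref{lem.avg}(1) applies, and by Lemma~\ref{lem.diag},
\[
\LL^{-15}\langle i^kF_\phi^2\rangle\longrightarrow2a_6\sum_\nu\sgn(\nu)\int\Phi(2-x_1,x_2,x_3,x_{\nu(1)},x_{\nu(2)},x_{\nu(3)})\,dx .
\]
Each integrand vanishes, since its first argument requires $x_1>1$ and its last three require $x_1<1$.
\end{proof}

\section{From the Cubic Moment to the Sixth Moment}\label{sec.main}
Put $y_j=1-x_j$ and $V(x):=\Delta(y^2)$. In the next proof, the terms of the recipe are collected into determinants before the shifts are removed. This use of determinant expansions in place of multiple residues is due to Bump and Gamburd \cite{BG} for random matrices, and to Dehaye \cite{De} for the zeta function.

\begin{prop}\label{prop.inner}
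We have $\langle L(\frac12,f)^3F_\phi\rangle=\bigl(\frac{a_6}{12}\int\phi V+o(1)\bigr)\LL^{15}$.
\end{prop}
\begin{proof}
Let $\alpha=\beta/\LL$, with $\beta$ on the torus $|\beta_j|=j$. The Hecke relations give
\[
\frac{\lambda_f(\nn)}{\sqrt{|\nn|}}=\sum_{d\mid(n_2,n_3)}\ \sum_{d'\mid(n_1,\,n_2n_3/d^2)}\frac1{dd'}\frac{\lambda_f(rn)}{\sqrt{rn}},\qquad n=\frac{n_1}{d'},\quad r=\frac{n_2n_3}{d^2d'}.
\]
In $F_\phi$ we have $n\le K$ and $r\le K^{1-\eta}$. Given $d,d',r$, there are $O(K^\eps)$ pairs $(n_2,n_3)$, and the weight is smooth in $n$. After a dyadic partition in $n$, Theorem~\ref{thm.cubic} therefore allows us to replace each $\langle L_\alpha\lambda_f(rn)\rangle$ in $\langle L_\alpha F_\phi\rangle$ by $\mathcal M_\alpha(rn)$, with total error $o(1)$.

Consider the term $\sigma=(1,1,1)$ of \eqref{eq.M}. For $\Re z_i$ large,
\[
\sum_{\nn}\prod_in_i^{-1/2-z_i}\sum_d\mu_d(\nn)Z_{|\nn|/d^2}(\alpha)=Z(\alpha,z).
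\]
This holds by definition when the $\Re\alpha_j$ are large, and for our $\alpha$ by analytic continuation. The term thus contributes
$\int\widehat\phi(u)\Delta(u^2)Z(\alpha,u/\LL)\,du$,
and we may move the lines to $\Re u_i=4$. By dominated convergence and \eqref{eq.cauchy}, this is
\[
\Bigl(\frac{a_6}{\Delta(\beta^2)}\int\phi(x)\det(e^{-\beta_ix_j})\,dx+o(1)\Bigr)\LL^{15},
\]
uniformly on the torus. For general $\sigma$, replace $\beta_i$ by $\sigma_i\beta_i$ and multiply by $\exp\sum(\sigma_i-1)\beta_i$. By multilinearity,
\[
\sum_{\sigma_1\sigma_2\sigma_3=1}\det(e^{\sigma_i\beta_iy_j})=4\det(\cosh\beta_iy_j)+4\det(\sinh\beta_iy_j).
\]
Hence
\[
\frac{\langle L_\alpha F_\phi\rangle}{\LL^{15}}\longrightarrow4a_6e^{-\beta_1-\beta_2-\beta_3}\int\phi(x)\frac{\det(\cosh\beta_iy_j)+\det(\sinh\beta_iy_j)}{\Delta(\beta^2)}\,dx .
\]
Both sides are entire in $\beta$, so averaging over the torus gives the same limit at $\beta=0$. There the first determinant contributes $\Delta(y^2)/(0!\,2!\,4!)=V/48$. The second contributes nothing, being divisible by $\beta_1\beta_2\beta_3\Delta(\beta^2)$.
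\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Since $L(\frac12,f)=0$ when $i^k=-1$, the Cauchy--Schwarz inequality gives
\[
\langle L(\half,f)^3F_\phi\rangle^2\le\langle L(\half,f)^6\rangle\,\Bigl\langle\frac{1+i^k}2F_\phi^2\Bigr\rangle .
\]
By Propositions~\ref{prop.norm} and~\ref{prop.inner}, for $\phi\ne0$,
\[
\liminf_{K\to\infty}\frac{I_6(K)}{\LL^{15}}\ge\frac{a_6}{36}\,\frac{(\int\phi V)^2}{\int\phi^2}.
\]
Let $\phi$ tend to $V$ in $L^2(\Omega)$. The right side tends to $\frac{a_6}{36}\int_\Omega V^2$, which equals $a_6g_6(1-\frac{21}{16384})$ by Section~\ref{sec.const}.
\end{proof}

\section{Transformation of the Twisted Cubic Moment}\label{sec.expand}
It remains to prove Theorem~\ref{thm.cubic}, whose hypotheses on $\alpha$ and $\eta$ we now adopt. Dualizing three variables after Petersson's formula goes back to Conrey and Iwaniec \cite{CI}. Its combination with reciprocity and the Kuznetsov formula is the method of \cite{KY,BK1,BK2,Kh}. We need a version with shifts and explicit main terms.

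Put $\alpha_0=\alpha_1+\alpha_2+\alpha_3$, and for $g\ge1$ let
\[
\tau_g(m):=\sum_{nm'=m}\ \sum_{m_1m_2=gn}m_1^{-\alpha_1}m_2^{-\alpha_2}m'^{-\alpha_3}.
\]
This is jointly multiplicative in $g$ and $m$, and is $O((gm)^\eps)$ for large $K$.

\begin{prop}\label{prop.dual}
For $\ell\le2K^{2-\eta}$,
\[
\langle L_\alpha\lambda_f(\ell)\rangle=\mathcal M_\alpha(\ell)+\frac1{\sqrt\ell}\sum_{dgb=\ell}d^{\alpha_3}g^{\alpha_1+\alpha_2}\mathcal R_g(b)+O\Bigl(\frac{K^{-\eta/9}}{\sqrt\ell}\Bigr),
\]
where
\[
\mathcal R_g(b):=\sum_\pm\sum_{(c,b)=1}\sum_{m\ge1}\frac{\tau_g(m)}{c^{1-\alpha_0}}\,e\Bigl(\pm\frac{m\bar b}c\Bigr)\Psi_\pm\Bigl(\frac{c^2}{b^2K^{\eta/2}},\frac{K^2m}{bc}\Bigr).
\]
The functions $\Psi_\pm$ do not depend on $\ell$, and for all $i,j,A$,
\begin{equation}\label{eq.Psi}
(x\partial_x)^i(y\partial_y)^j\Psi_\pm(x,y)\ll K^\eps(xy)^{-\eps}(1+x)^{-A}(1+y)^{-A}.
\end{equation}
\end{prop}

\begin{proof}
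Put $U=K^{4-\eta/2}/\ell$ and
\[
G(s)=e^{s^2}\prod_{1\le i<j\le3}\Bigl(1-\frac{4s^2}{(\alpha_i+\alpha_j)^2}\Bigr).
\]
Note that $|\alpha_i\pm\alpha_j|\ge1/\LL$ for $i\neq j$. Adding $s$ to a triple will mean adding it to each entry. Cauchy's theorem and \eqref{eq.fe} give
\begin{equation}\label{eq.afe}
L_\alpha=\frac1{2\pi i}\int_{(10)}\Bigl(U^sL_{\alpha+s}+i^kU^{-s}\prod_{j=1}^3X_k(\alpha_j-s)\,L_{s-\alpha}\Bigr)G(s)\frac{ds}s .
\end{equation}
Expand both products as sums over $\nn=(n_1,n_2,n_3)$. Moving $s$ far to the right shows that the terms with $|\nn|>UK^\eps$ in the first part, and with $|\nn|>K^{6+\eps}/U$ in the second, are negligible. This is so on both sides of the formulas of Lemma~\ref{lem.avg}. In the remaining terms, $|\nn|\ell$ is at most $K^{4-\eta/4}$ and $K^{6-\eta}$ respectively, so that lemma applies.

\textbf{The diagonal.} The first part of \eqref{eq.afe} contributes
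\[
\frac1{2\pi i}\int_{(10)}Z_\ell(\alpha+s)U^sG(s)\frac{ds}s=Z_\ell(\alpha)+O\bigl(K^\eps(U\ell)^{-1/4}\bigr).
\]
Here we moved to $\Re s=-\frac14$, and the zeros of $G$ cancelled the poles of $Z_\ell$. The error is $O(\ell^{-1/2}K^{-\eta/4})$.

\textbf{A Dirichlet series for the second part.} Put
\[
w_s(\xi)=h(\xi)K^{2\alpha_0-6s}\prod_{j=1}^3X_{K\xi+1}(\alpha_j-s),\qquad\tilde w_s(u)=\int w_s^\sharp(\xi)\xi^{u-1}d\xi .
\]
By Stirling's formula, $\|w_s\|$ is bounded by a polynomial in $|s|$ in each fixed vertical strip, uniformly in large $K$. Apply Lemma~\ref{lem.avg}(2) and Mellin inversion. With
\[
u=1-2s-2v,\qquad z_j=1-v-\alpha_j,
\]
the second part contributes, up to $O(K^{-10})$,
\begin{equation}\label{eq.II}
\frac1{(2\pi i)^2}\int_{(10)}\int_{(-1)}\frac{K^{6s-2\alpha_0}}{U^s}\,\tilde w_s(u)\Bigl(\frac K{4\pi}\Bigr)^{u-1}\ell^{-u/2}\,\mathcal T(u,z)\,dv\,G(s)\frac{ds}s,
\end{equation}
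where
\[
\mathcal T(u,z):=\sum_cc^{u-1}\sum_{\nn}S(\nn,\ell;c)\,n_1^{-z_1}n_2^{-z_2}n_3^{-z_3}.
\]
This series is symmetric in $z$. Let $\zeta^*(z,x)=\sum_{n\ge1}e(nx)n^{-z}$. By \eqref{eq.rec} and \eqref{eq.three},
\begin{align*}
\mathcal T(u,z)&=\sum_{dl=\ell}d^{u-z_3}\sum_cc^{u-1}\mathcal T_{l,c}(z),\\
\mathcal T_{l,c}(z)&:=\frac1c\sum_{x_1,x_2,x_3\bmod c}e\Bigl(-\frac{x_1x_2x_3}c\Bigr)\zeta^*\Bigl(z_1,\frac{x_1}c\Bigr)\zeta^*\Bigl(z_2,\frac{x_2}c\Bigr)\zeta^*\Bigl(z_3,\frac{lx_3}c\Bigr).
\end{align*}
The function $\zeta^*(z,x)$ equals $\zeta(z)$ for $x\in\mathbb Z$, and is entire otherwise. For $\Re z<0$, Hurwitz's formula reads
\begin{equation}\label{eq.hur}
\zeta^*(z,x)=\Gamma(1-z)\sum_{0\ne t\in x+\mathbb Z}(-2\pi it)^{z-1}.
\end{equation}
Move $v$ to the line $\Re v=2$. On the way, and away from poles, $\mathcal T_{l,c}\ll c^9$ with polynomial growth in $v$, while $\Re u\le-17$. So the sum over $c$ converges throughout. We cross three simple poles, at $v=-\alpha_1,-\alpha_2,-\alpha_3$.

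\textbf{The poles.} The residue of $\mathcal T_{l,c}$ at $z_1=1$ comes from $x_1=0$. Summing over $x_2$ and $x_3$ shows that it equals
\[
c^{1-z_2-z_3}(c,l)^{z_3}\zeta(z_2)\zeta(z_3).
\]
The pole $v=-\alpha_1$ therefore replaces $\ell^{-u/2}\mathcal T$ by
\begin{equation}\label{eq.res}
\zeta(z_2)\zeta(z_3)\,\ell^{-u/2}\sum_{dl=\ell}d^{u-z_3}\sum_c(c,l)^{z_3}c^{u-z_2-z_3}.
\end{equation}
Put $t_1=p^{-1/2-\alpha_1+s}$ and $t_j=p^{-1/2+\alpha_j-s}$ for $j=2,3$, so that $p^{-u/2}=t_1$ and $p^{-z_j}=t_1t_j$. Leaving aside $\zeta(z_2)\zeta(z_3)$, the Euler factor of \eqref{eq.res} at $p^\nu\|\ell$ is
\begin{multline*}
\sum_{a+j=\nu}t_3^at_1^j\sum_{n\ge0}\frac{(t_2t_3)^n}{(t_1t_3)^{\min(n,j)}}
=\sum_{a+j=\nu}t_3^a\Bigl(t_1\hh_{j-1}(t_1,t_2)+\frac{t_2^j}{1-t_2t_3}\Bigr)\\
=\frac{(\hh_\nu-\ee_3\hh_{\nu-1})(t_1,t_2,t_3)}{1-t_2t_3}.
\end{multline*}
By \eqref{eq.Zl}, Expression~\eqref{eq.res} is thus $Z_\ell(\alpha_1-s,s-\alpha_2,s-\alpha_3)$.

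In this polar term, move $s$ to $\Re s=-\frac14$. The new integral is
\[
\ll K^\eps U^{1/4}K^{-1}\ell^{-1/4}=\ell^{-1/2}K^{-\eta/8+\eps}.
\]
The only pole is $s=0$, with residue
\[
Z_\ell(\alpha_1,-\alpha_2,-\alpha_3)\Bigl(\int h(\xi)\Bigl(\frac{K\xi}{4\pi}\Bigr)^{-2\alpha_2-2\alpha_3}d\xi+O(K^{-1})\Bigr).
\]
By the symmetry of $\mathcal T$, the other two poles in $v$ give the remaining two terms of \eqref{eq.M}.

\textbf{The dual sum.} On $\Re v=2$, insert \eqref{eq.hur} with $t=m_j/c$ in the $j$-th factor. Each triple of nonzero integers $m_1,m_2,m_3$ occurs with the coefficient
\[
\frac1c\sum_{lx_3\equiv m_3\bmod c}e\Bigl(-\frac{m_1m_2x_3}c\Bigr).
\]
Write $g=(c,l)$, $c=gc'$ and $l=gb$. The coefficient vanishes unless $m_3=gm'$ and $m_1m_2=gn$ for integers $m',n$. In that case it equals $e(-nm'\bar b/c')/c'$.

Put $m=|nm'|$. Collecting powers in \eqref{eq.II} and renaming $c'$ as $c$ gives the stated sum, with
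\begin{align*}
\Psi_\pm(x,y)&=\frac{K^{-2\alpha_0}}{(2\pi i)^2}\iint\tilde w_s(1-2s-2v)(4\pi)^{2s+2v}\,\Gamma_\pm(v)\,x^{-s}y^{-v}\,dv\,G(s)\frac{ds}s,\\
\Gamma_\pm(v)&=\sum_{\sigma_1\sigma_2\sigma_3=\mp1}\ \prod_{j=1}^3\Gamma(v+\alpha_j)(-2\pi i\sigma_j)^{-v-\alpha_j}.
\end{align*}
The factor $\Gamma_\pm$ grows at most polynomially on vertical lines. Each contour may therefore be moved to real part $\eps$ or $A$, which proves \eqref{eq.Psi}.
\end{proof}

\section{Kloosterman Sums and the Exceptional Spectrum}\label{sec.spec}
\subsection{A single level}
Put
\[
\XX_B(q,Y):=\frac1q\sum_{q_0\mid q}\ \sum_{\ff\in\mathcal E(q_0)}Y^{2\theta_\ff}\NN_B(\ff).
\]

\begin{lemma}\label{lem.kloo}
Let $(a,a')=(\tau,\tau)$ and $P\ge2$, or let $(a,a')=(\tau_g,1)$ and $P=K$. Let $M,N\ge\frac12$ and $Y\ge1$, and suppose that $g,q,M,N,Y\le P^{10}$. Let $W$ be smooth and supported in a fixed compact subset of $(0,\infty)^3$. Then, for each fixed $B$,
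\begin{multline*}
\sum_{q\mid c}\sum_{m,n\ge1}a(m)a'(n)\frac{S(m,\pm n;c)}c\,W\Bigl(\frac mM,\frac nN,\frac{Y\sqrt{mn}}c\Bigr)\\
\ll P^\eps\|W\|\Bigl(\sqrt{MN}+\frac{\kappa(q)}qMN+\sqrt{MN}\,\XX_B(q,Y)\Bigr).
\end{multline*}
The first two terms bound everything in the Kuznetsov formula except the exceptional forms.
\end{lemma}
\begin{proof}
Apply the Kuznetsov formula for each $m,n$. By (K2) and (K3), the Eisenstein series contribute at most the second term, on summing trivially.

For a cusp form, use Mellin inversion in the first two arguments of $W$. By (K1),
\[
\sum_m\frac{\tau_g(m)\rho(m)}{m^s}=\sum_{d\mid q}\gamma_d\,d^{1/2-s}\sum_m\frac{\tau_g(dm)\lambda_\ff(m)}{m^s}.
\]
The inner series is an Euler product. For $p\nmid gq$ and $t_j=p^{-s-\alpha_j}$, its factor is
\[
\sum_\nu\hh_\nu(t)\lambda_\ff(p^\nu)=\bigl(1-\ee_2(t)+\lambda_\ff(p)\ee_3(t)\bigr)\prod_{j=1}^3L_p(s+\alpha_j,\ff).
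\]
The product of the brackets converges absolutely for $\Re s\ge\frac12+\eps$, and the primes dividing $gq$ cost $O(P^\eps)$. So the series continues to that half-plane, where it is
\[
\ll P^\eps(1+|t_\ff|)^\eps q^{-1/2}\prod_{j=1}^3|L(s+\alpha_j,\ff)|.
\]
The same argument applies to $\tau$ and to $1$, with two $L$-factors and one $L$-factor respectively.

Move both contours to real part $\frac12+\eps$. For either pair $(a,a')$ there are four $L$-factors in all, and their product is at most the sum of their fourth powers. By (K3), the newform $\ff$ contributes
\[
\ll P^\eps\|W\|\,\frac{\sqrt{MN}}q\,Y^{2\theta_\ff}\NN_B(\ff)(1+|t_\ff|)^{-B_0}.
\]
For the forms that are not exceptional, sum this with (K4).
\end{proof}

\subsection{An average over the level}
Put
\[
\mathcal S_B(Q,Y):=\sum_{q\le Q}\frac1q\sum_{\ff\in\mathcal E(q)}Y^{2\theta_\ff}\NN_B(\ff),
\]
so that $\sum_{q\le Q}\XX_B(q,Y)\ll Q^\eps\mathcal S_B(Q,Y)$.

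\begin{prop}\label{prop.exc}
For every $\eps>0$ there is a $B$ such that, for $1\le Q\le Y$,
\[
\mathcal S_B(Q,Y)\ll Q^{1/2+\eps}Y^{1/2}.
\]
\end{prop}
The proof exchanges the level with its complementary divisor, as Deshouillers and Iwaniec do for \cite[Theorems 6 and 7]{DI}. Here the induction is run on values of $L$-functions. The functional equation then shortens the Dirichlet polynomials each time the level drops.

\begin{proof}
Since $\theta_\ff\le\frac14$, it suffices to treat $Y=Q$. Let $\gamma$ be the infimum of the exponents $\gamma'$ such that $\mathcal S_B(Q,Q)\ll Q^{\gamma'}$ for some $B$. By (K4), $\gamma\le\frac32$. Suppose that $\gamma=1+\varrho$ with $\varrho>0$. Choose a $B$ that admits the exponent $\gamma+\eps$. Let $Q$ be large and $Y=Q^{1-\varrho}$.

We first show that, for $\frac12\le N\le Q^{1+\eps}$ and smooth $\psi$ supported in $[1,2]$,
\begin{equation}\label{eq.sieve}
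\sum_{Q<q\le2Q}\frac1q\sum_{\ff\in\mathcal E(q)}Y^{2\theta_\ff}\Bigl|\sum_n\tau(n)\lambda_\ff(n)\psi\Bigl(\frac nN\Bigr)\Bigr|^2\ll\|\psi\|^2Q^\eps N(Q+Y^\gamma).
\end{equation}
Normalize $\|\psi\|=1$. Fix a smooth $H_0\ge0$ supported in $[\frac12,4]$, with $H_0\ge1$ on $[1,2]$. Let $\mathcal K(q)$ be the sum of Lemma~\ref{lem.kloo} for the pair $(\tau,\tau)$, the sign $+$, $M=N$ and
\[
W(x)=\psi(x_1)\overline{\psi(x_2)}H_0(x_3).
\]
By (K3), every exceptional form makes a nonnegative contribution to $\mathcal K(q)$. Keep only the newforms of level $q$. By (K1) and Lemma~\ref{lem.kloo}, the left side of \eqref{eq.sieve} is
\[
\ll Q^\eps\Bigl(\Bigl|\sum_qH_0(q/Q)\mathcal K(q)\Bigr|+NQ+N^2\Bigr).
\]

In the sum over $q$, write $c=qq'$. Then $q'\asymp Q':=NY/Q\le YQ^\eps$. For fixed $q'$, the variable $c$ runs over the multiples of $q'$, and $W$ acquires the factor
\[
H_0\Bigl(\frac c{q'Q}\Bigr)=H_0\Bigl(\frac{Q'}{q'}\frac{\sqrt{x_1x_2}}{x_3}\Bigr),
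\]
whose derivatives are bounded. Lemma~\ref{lem.kloo}, now at level $q'$, bounds the sum by
\[
Q^\eps\Bigl(NQ'+N^2+N\sum_{q'\ll Q'}\XX_B(q',Y)\Bigr)\ll Q^\eps N(Q+Y^\gamma).
\]
The last step uses the choice of $B$. This proves \eqref{eq.sieve}.

Next take $\ff\in\mathcal E(q)$ with $Q<q\le2Q$. Apply the approximate functional equation \cite[Theorem 5.3]{IK}, with weight $e^{s^2}$, to
\[
L(s,\ff)^2=\zeta^{(q)}(2s)\sum_n\tau(n)\lambda_\ff(n)n^{-s},
\]
where $\zeta^{(q)}$ omits the primes dividing $q$. Insert a dyadic partition $\psi_0(n/N)$. Move the contour far to the right if $N>Q^{1+\eps}$, and to real part $\eps$ otherwise. With $\psi_v(x)=x^{-1/2-\eps-iv}\psi_0(x)$, the Cauchy--Schwarz inequality gives
\begin{multline*}
|L(\half+it,\ff)|^4\ll Q^\eps(1+|t|)^{O_\eps(1)}\\
\times\Bigl(Q^{-10}+\sum_{N\le Q^{1+\eps}}\frac1N\int\Bigl|\sum_n\tau(n)\lambda_\ff(n)\psi_{t+v}\Bigl(\frac nN\Bigr)\Bigr|^2e^{-v^2/2}dv\Bigr),
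\end{multline*}
where $N$ runs over $O(\log Q)$ values. The norm $\|\psi_v\|$ grows polynomially in $v$. So \eqref{eq.sieve} yields, for a sufficiently large $B'$,
\[
\sum_{Q<q\le2Q}\frac1q\sum_{\ff\in\mathcal E(q)}Y^{2\theta_\ff}\NN_{B'}(\ff)\ll Q^\eps(Q+Y^\gamma).
\]

For $Q_0\ge Q$, replacing $Y^{2\theta_\ff}$ by $Q_0^{2\theta_\ff}$ costs at most $(Q_0/Y)^{1/2}$. Bounded levels contribute $O(Q_0^{1/2})$. Summing over dyadic $Q$ gives
\[
\mathcal S_{B'}(Q_0,Q_0)\ll Q_0^{\eps}\bigl(Q_0^{1+\varrho/2}+Q_0^{\gamma-\varrho(\gamma-1/2)}\bigr)\ll Q_0^{\gamma-\varrho/2+\eps}.
\]
For small $\eps$ this contradicts the definition of $\gamma$. Hence $\gamma\le1$.
\end{proof}

\section{Proof of Theorem~\ref{thm.cubic}}\label{sec.proof}
\subsection{The dual sum over multiples of a level}
\begin{lemma}\label{lem.level}
Let $\frac12\le E\le K^{2-\eta}$ and $g,q\le K^2$. Let $\psi$ be smooth and supported in $[1,2]$, with bounded derivatives. For each fixed $B$,
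\[
\sum_{q\mid b}\frac{\psi(b/E)}b\mathcal R_g(b)\ll K^\eps\,\Xi(q),\qquad
\Xi(q):=\frac{1+\XX_B(q,K)}K+\frac{\kappa(q)}qK^{-3\eta/4}.
\]
\end{lemma}
\begin{proof}
Use dyadic partitions to localize $c\asymp C$ and $m\asymp M$. By \eqref{eq.Psi} we may assume that
\[
C\le EK^{\eta/4+\eps},\qquad M\le CEK^{-2+\eps}.
\]
By reciprocity, $e(\pm m\bar b/c)=e(\mp m\bar c/b)\,e(\pm m/(bc))$. Since $m/(bc)\ll1$, the last factor may be absorbed into the smooth weight. Poisson summation in $c$ modulo $b$ turns each piece into
\[
\sum_{q\mid b}\frac1{b^2}\sum_{m\ge1}\sum_{n\in\mathbb Z}\tau_g(m)S(m,n;b)\,W_0\Bigl(\frac mM,\frac{nC}E,\frac bE\Bigr).
\]
Here $W_0$ is supported in $[1,2]\times\mathbb R\times[1,2]$, and each of its Schwartz seminorms is $O(K^\eps)$.

For $n=0$, use $|S(m,0;b)|\le(m,b)$. These terms contribute
\[
\ll K^\eps\frac M{qE}\ll\frac{K^{-3\eta/4+\eps}}q .
\]
For $n\ne0$, localize $|n|\asymp N$, where we may assume that $N\le K^\eps E/C$. Then
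\[
Y:=E/\sqrt{MN}\ge K^{1-\eps}.
\]
Lemma~\ref{lem.kloo} bounds the piece by
\[
K^\eps\Bigl(\frac{1+\XX_B(q,Y)}Y+\frac{\kappa(q)}q\frac E{Y^2}\Bigr).
\]
This is $O(K^\eps\,\Xi(q))$, because $Y^{2\theta_\ff-1}$ decreases with $Y$.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm.cubic}]
Apply Proposition~\ref{prop.dual} with $\ell=rn$. Its error term contributes $O(K^{-\eta/9}\LL)$ in total.

In the dual sum, fix $r$, $d$ and $g$. As $n$ varies, $b=rn/(dg)$ runs over the multiples of $q=r/(r,dg)$. Its weight is $\psi_r(b/E)/(dgb)$, with $E=rD/(dg)$. The factor $d^{\alpha_3}g^{\alpha_1+\alpha_2}$ is bounded. By Lemma~\ref{lem.level}, the contribution is $O(K^\eps\,\Xi(q)/(dg))$.

Write $r=qj$. Then $j\mid dg$, and the sum of $1/(dg)$ over such pairs with $dg\le K^2$ is $O(K^\eps/j)$. With $R=K^{1-\eta}$, and $B$ as in Proposition~\ref{prop.exc}, the dual sums therefore contribute
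\[
\ll K^\eps\sum_{q\le R}\Xi(q)\ll K^\eps\Bigl(\frac RK+\Bigl(\frac RK\Bigr)^{1/2}+K^{-3\eta/4}\Bigr)\ll K^{-\eta/2+\eps}.\qedhere
\]
\end{proof}

\section{Computation of the Constant}\label{sec.const}
In the variables $y_j=1-x_j$, the region $\Omega$ is the chamber $0<y_1<y_2<y_3<1$ with the part $y_2+y_3\le1$ removed. Substitute $y=(stv,st,s)$ with $s,t,v\in(0,1)$. Then
\[
V^2\,dy=s^{14}\,t^5(1-t^2)^2(1-v^2)^2(1-t^2v^2)^2\,ds\,dt\,dv,
\]
and the removed part is $s\le1/(1+t)$. Integration over $v$ gives $\frac8{315}s^{14}\varpi(t)\,ds\,dt$, where
\[
\varpi(t):=t^5(1-t^2)^2(21-6t^2+t^4).
\]

For the whole chamber,
\[
\int_0^1\varpi(t)\,dt=\frac{21}{60}-\frac6{120}+\frac1{210}=\frac{32}{105},
\qquad
\frac1{36}\cdot\frac8{315}\cdot\frac1{15}\cdot\frac{32}{105}=\frac{64}{4465125}=g_6 .
\]
So the whole chamber would give exactly the conjectured constant.

For the removed part, the substitution $t=(1-w)/(1+w)$ gives
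\begin{align*}
\int_0^1\frac{\varpi(t)\,dt}{(1+t)^{15}}&=\frac1{64}\int_0^1w^2(1-w)^5(1+5w+9w^2+5w^3+w^4)\,dw\\
&=\frac1{64}\Bigl(\frac1{168}+\frac5{504}+\frac9{1260}+\frac5{2772}+\frac1{5544}\Bigr)=\frac1{2560}.
\end{align*}
Its share of the total is $\frac1{2560}\cdot\frac{105}{32}=\frac{21}{16384}$. Hence
\[
\frac1{36}\int_\Omega V^2=g_6\Bigl(1-\frac{21}{16384}\Bigr),
\]
as used in Section~\ref{sec.main}. The missing share comes from triples whose two shorter variables have product larger than $K$. These lie outside the range of Theorem~\ref{thm.cubic}.

\end{document}
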